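\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks, allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Continuous Edge Chromatic Numbers]{Continuous Edge Chromatic Numbers of Finitely Generated Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every group $\G$ with a finite symmetric generating set $S$, the Schreier graph $F(S,2^\G)$ on the free part of the Bernoulli shift has continuous edge chromatic number $|S|+O(|S|^{16/17})$, with an absolute implied constant. If $\G$ is torsion-free and any two elements of $S$ generate an amenable subgroup, then the value is exactly $|S|+1$. In particular, this is the value for every generating set of a torsion-free amenable group.
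\end{abstract}

\maketitle

\section{Introduction}

By Vizing's theorem, the edges of a graph of maximum degree $d$ can be properly colored with $d+1$ colors. Definable colorings may need almost twice as many. Kechris, Solecki and Todorcevic \cite{KST} showed that $2d-1$ colors suffice for a Borel edge coloring, and Marks \cite{Marks} showed that this is sharp. Schreier graphs of free actions behave better, because their edges are labeled by generators. Spending three colors on each pair $\{s,s^{-1}\}$ of distinct generators, and one on each involution, gives a continuous edge coloring of $F(S,2^\G)$ with at most $\frac32|S|$ colors. We have found no better bound for general groups in the literature. Weilacher \cite[Section 3.3]{Weilacher} asked whether $|S|+1$ colors always suffice in the Borel setting, and singled out the free groups as the natural test case.

The continuous edge chromatic number $\chi'_c$ has so far been understood for groups of slow growth. Gao, Jackson, Krohne and Seward \cite{GJKS} found the value $5$ for $\Z^2$ with its standard generators. Gao, Wang and Wang \cite{GWW} proved that $\chi'_c(F(S,2^{\Z^n}))=|S|+1$ for every generating set $S$ of $\Z^n$, and Gao and Wang \cite{GW} later obtained the upper bound from strong marker sets. This upper bound holds for all groups of subexponential growth. Indeed, Bernshteyn and Dhawan \cite{BD} gave a fast distributed algorithm for Vizing's theorem on graphs of subexponential growth, and Bernshteyn \cite{B23} showed that such algorithms yield continuous colorings.

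In this paper we drop the growth assumption. Our main result says that the formula of \cite{GWW} is asymptotically correct for every finitely generated group.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every marked group $(\G,S)$,
$$ |S|\leq \chi'_c(F(S,2^\G))\leq |S|+C|S|^{16/17}. $$
\end{theorem}

For the free group $\mathbb F_n$ this lowers the upper bound from $3n$ to $(2+o(1))n$. The usual construction gives each generator two private colors and repairs parity with a shared color on a sparse set of edges. It is not available here, since by \cite{Marks} the orbit equivalence relations of two free generators need not have disjoint Borel complete sections. We instead let all edges draw on one palette, and we keep the sets of colors available at nearby vertices almost independent.

Our second result gives the exact value. It uses amenability only for two generators at a time.

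\begin{theorem}\label{thm:exact}
Let $(\G,S)$ be a marked group, and let $K$ be the subgroup generated by the elements of $S$ of odd order. Suppose that $K$ is finite and that $\langle s,t,K\rangle$ is amenable for all $s,t\in S$ of infinite order. Then $\chi'_c(F(S,2^\G))\leq |S|+1$. If $\G$ has no element of order $2$, then equality holds.
\end{theorem}

\begin{corollary}\label{cor:amenable}
Let $(\G,S)$ be a nontrivial torsion-free amenable marked group, and let $G=F(S,2^\G)$. Then $\chi'_c(G)=\chi'(G)+1=|S|+1$.
\end{corollary}

The case $\G=\Z^n$ is the main theorem of \cite{GWW}. The corollary also covers groups of exponential growth such as $\Z\wr\Z$ and $BS(1,2)$. Theorem~\ref{thm:exact} applies to some nonamenable groups as well, and we give an example at the end of the paper.

We do not prove the bound $|S|+1$ for all marked groups. In particular, our results do not decide whether the value for $\mathbb F_2$ with its standard generators is $5$ or $6$. The exponent $16/17$ has not been optimized.

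Section~\ref{sec:2} contains the definitions and the basic facts on continuity. Section~\ref{sec:3} gives the lower bound needed for Theorem~\ref{thm:exact}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:4}, which depends only on Section~\ref{sec:2}, and Theorem~\ref{thm:exact} is proved in Section~\ref{sec:5}.

\section{Preliminaries\label{sec:2}}

A {\em marked group} $(\G,S)$ is a group with a finite generating set $S=S^{-1}$ that omits the identity. A {\em free $\G$-space} is a zero-dimensional Polish space $X$ with a free continuous action of $\G$. The main example is the free part $F(2^\G)$ of the shift action $(g\cdot x)(h)=x(hg)$ on $2^\G$.

The {\em Schreier graph} $G(S,X)$ joins $x$ to $s\cdot x$ for all $x\in X$ and $s\in S$. It is simple and $|S|$-regular, and $\rho$ denotes its path distance. An edge $\{x,s\cdot x\}$ is called an {\em $s$-edge}. We write $F(S,2^\G)$ for $G(S,F(2^\G))$. An edge coloring $c$ is {\em continuous} if $x\mapsto c(x,s\cdot x)$ is continuous for each $s\in S$, and continuous matchings are defined in the same way. The least number of colors in a proper edge coloring of $G$ is denoted by $\chi'(G)$, and the least number in a continuous one by $\chi'_c(G)$.

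The following lemma is standard.

\begin{lemma}\label{lem:marker}
Let $X$ be a free $\G$-space and let $r\geq1$. There is a continuous function $f\colon X\to\mathbb N$ with finite range such that $f(x)\neq f(y)$ whenever $0<\rho(x,y)\leq r$.
\end{lemma}

\begin{proof}
By freeness, $X$ has a partition into clopen sets $U_0,U_1,\dots$, none of which contains two points at distance at most $r$. Inductively, give $x\in U_i$ the least value not taken within distance $r$ of $x$ on $U_0\cup\dots\cup U_{i-1}$. Then $f$ is continuous on each $U_i$, and it is bounded by the size of a ball of radius $r$.
\end{proof}

We call a function on $X$ {\em local} if it is continuous and has finite range. Since the action is free, data attached to edges, or to other configurations of bounded diameter, can be encoded by functions on $X$. We call such data local if the encoding is. Anything computed from local data by a rule that inspects a ball of fixed radius is again local.

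We use Lemma~\ref{lem:marker} in two ways. First, $f$ linearly orders each set of diameter at most $r$, so arbitrary choices within such sets can be made locally. Second, a local family of configurations of bounded diameter splits into finitely many local classes in which distinct members are as far apart as we wish. To see this, take $r$ large and classify a configuration by its least $f$-value and by its shape as seen from the point with that value. By treating the classes one after another, we can carry out greedy constructions locally. For example, the $s$-edges have a local proper $3$-coloring for each $s\in S$.

\section{The Lower Bound\label{sec:3}}

The lower bounds in \cite{GJKS,GWW} come from counting the vertices of a torus of odd size. A general group may have no suitable finite quotients, so we count with an invariant measure. We need the following special case of a theorem of Bernshteyn.

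\begin{theorem}[{\cite[Theorem 1.12]{B23}}]\label{thm:universal}
Let $(\G,S)$ be an infinite marked group. If $F(S,2^\G)$ has a continuous perfect matching, then so does $G(S,X)$ for every free $\G$-space $X$.
\end{theorem}

\begin{proposition}\label{prop:lb}
If $\G$ is nontrivial and has no element of order $2$, then $\chi'_c(F(S,2^\G))>|S|$.
\end{proposition}

\begin{proof}
Each color class of a proper edge $|S|$-coloring is a perfect matching, so it suffices to rule out continuous perfect matchings. If $\G$ is finite, every component has odd size and we are done. Suppose that $\G$ is infinite.

For $g\in\G\setminus\{1\}$, let $p_g$ be the order of $g$ if this is finite, and let $p_g=3$ otherwise. Thus $p_g$ is odd. Put
$$ Y_g=\{y\in(\Z/p_g\Z)^\G\colon y(gh)=y(h)+1\text{ for all }h\in\G\}. $$
This set is closed and shift invariant, and $g$ fixes none of its points. A point of $Y_g$ is specified by arbitrary values on a transversal of the cosets $\langle g\rangle h$. Choosing these values independently and uniformly defines a probability measure $\mu_g$. It does not depend on the transversal, and hence it is shift invariant.

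Now $Y=\prod_{g\neq1}Y_g$ is a compact free $\G$-space with invariant measure $\mu=\prod_g\mu_g$. A clopen subset of $Y$ depends on finitely many coordinates, so its measure is a rational number with odd denominator. Suppose $G(S,Y)$ has a continuous perfect matching, and let $A_s$ be the clopen set of points $y$ matched to $s\cdot y$. The sets $A_s$ partition $Y$, and $A_{s^{-1}}=s\cdot A_s$. Since $S$ consists of pairs $s_i\neq s_i^{-1}$, we get $\sum_i\mu(A_{s_i})=\frac12$, which is impossible. Theorem~\ref{thm:universal} completes the proof.
\end{proof}

\section{Continuous Proper Edge Colorings for Arbitrary Groups\label{sec:4}}

In this section we prove the upper bound of Theorem~\ref{thm:main} for every free $\G$-space $X$. Each involution in $S$ defines a matching and can be given its own color. After passing to the subgroup generated by the other elements of $S$, we may therefore assume that $S=\{s_1^{\pm1},\dots,s_n^{\pm1}\}$ has $2n$ elements. Since $3n$ colors always suffice, we may also assume that $n$ exceeds a large absolute constant.

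We color the edges in stages, $m$ generators at a time. Every vertex has a set of available colors and ranks them by a weight function. When an edge is colored, each endpoint vetoes a fraction of the common available colors, starting with those it finds heaviest. The fraction depends on the generator, and the fractions for $s$ and $s^{-1}$ add up to less than $1$. At each vertex the fractions are spread evenly over $(0,1)$. As a result, whatever its neighbors prefer, a vertex loses colors that are on average no heavier than random ones.

Complementary ranks at the two ends of an edge are familiar from Galvin's theorem \cite{Galvin}. Keeping the available colors pseudorandom is a standard aim in online edge coloring; see \cite{DGS}. Our weights come from the hyperbolic cosine potential of Spencer \cite{Spencer}.

We fix the parameters
\begin{gather*}
k=\lfloor n^{1/17}\rfloor,\qquad \eps=1/k,\qquad m=100k^5,\qquad T=\lfloor n/m\rfloor,\\
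a=2m(1+4\eps),\qquad b=2m(1+5\eps),\qquad q=\lceil 2n(1+7\eps)\rceil.
\end{gather*}
The palette is $[q]=\{1,\dots,q\}$. There are $T$ stages, and in each of them every vertex gives up exactly $b$ colors. Note that $b$ is an integer with $200k^5\leq b\leq300k^5$. For $0\leq i\leq T$ let
$$ h_i=q-ib,\qquad \ell_i=h_i^2/q. $$
Thus $\ell_i$ is the expected size of the intersection of two independent random subsets of $[q]$ of size $h_i$. Since $Tb\leq2n(1+5\eps)\leq(1-\eps)q$ and $q\geq k^{17}$, we have
\begin{equation}\label{eq:sizes}
h_i\geq\eps q\geq k^{16}\geq2b^3,\qquad \ell_i\geq k^{15}.
\end{equation}
The veto fractions are $\theta_j=\eps+j/a$ for $1\leq j\leq2m$. They satisfy
\begin{equation}\label{eq:theta}
\theta_j+\theta_{2m+1-j}=2\eps+\frac{2m+1}{a}\leq1-\eps.
\end{equation}

\subsection{The colors lost at one vertex}

In this subsection we fix $i$, write $h=h_i$ and $\ell=\ell_i$, and let $V_1,\dots,V_{2m}\subseteq[q]$ be sets of size $h$ such that
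\begin{equation}\label{eq:indep}
\bigl||V_j\cap V_{j'}|-\ell\bigr|\leq\tfrac12\eps^4\ell\qquad\text{for all }j\neq j'.
\end{equation}
They will be the sets of colors available at the neighbors of a vertex.

\begin{lemma}\label{lem:hall}
For every $Y\subseteq[q]$, the number of indices $j$ with $|Y\cap V_j|>\theta_j\ell$ is at most $b|Y|/h$.
\end{lemma}

\begin{proof}
Let $\zeta=|Y|/h$ and $u_j=\one_{V_j}-(h/q)\one_{[q]}\in\mathbb R^q$. Then
$$ \langle\one_Y,u_j\rangle=|Y\cap V_j|-\zeta\ell,\qquad \langle u_j,u_{j'}\rangle=|V_j\cap V_{j'}|-\ell. $$
By \eqref{eq:indep}, the absolute values in each row of the Gram matrix of the $u_j$ sum to at most $h+m\eps^4\ell$. This bounds its largest eigenvalue, so
$$ \sum_{j=1}^{2m}\langle\one_Y,u_j\rangle^2\leq(h+m\eps^4\ell)\,\zeta h. $$
As $h/\ell=q/h\leq1/\eps$, the number of $j$ with $\langle\one_Y,u_j\rangle>\eps\ell$ is at most
$$ \frac{(h+m\eps^4\ell)\,\zeta h}{\eps^2\ell^2}\leq(\eps^{-4}+m\eps)\zeta\leq2m\eps\zeta. $$
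Any other $j$ with $|Y\cap V_j|>\theta_j\ell$ satisfies $\theta_j<\zeta+\eps$, that is, $j<a\zeta$. In total there are at most $(2m\eps+a)\zeta=b\zeta$ such indices.
\end{proof}

\begin{lemma}\label{lem:average}
Let $W\subseteq[q]$ have size $h$, let $w\colon W\to[-1,1]$, and order $W$ linearly so that $w$ is nondecreasing. Let $R=\{c_1,\dots,c_b\}$ be a subset of $W$ of size $b$ such that
\begin{enumerate}
\item[(i)] for $j\leq2m$, we have $c_j\in V_j$, and at least $\lfloor\theta_j\ell\rfloor$ elements of $W\cap V_j$ lie above $c_j$;
\item[(ii)] for $j>2m$, the color $c_j$ is among the lowest $2b^2$ elements of $W$.
\end{enumerate}
Then
$$ \sum_{c\in R}w(c)\leq\frac bh\sum_{c\in W}w(c)+2. $$
\end{lemma}

\begin{proof}
We claim that $|R\cap Y|\leq b|Y|/h+1$ for every final segment $Y$ of $W$. If $Y$ contains some $c_j$ with $j>2m$, then $|Y|\geq h-2b^2$. By \eqref{eq:sizes} we get $b|Y|/h\geq b-1$, and the claim holds. Otherwise, (i) shows that $|Y\cap V_j|\geq\lfloor\theta_j\ell\rfloor+1>\theta_j\ell$ whenever $c_j\in Y$, and the claim follows from Lemma~\ref{lem:hall}.

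Applying the claim to $Y_t=\{c\in W\colon w(c)>t\}$ gives
$$ \sum_{c\in R}(w(c)+1)=\int_{-1}^1|R\cap Y_t|\,dt\leq\frac bh\int_{-1}^1|Y_t|\,dt+2=\frac bh\sum_{c\in W}(w(c)+1)+2. $$
Now subtract $b$ from both sides.
\end{proof}

\subsection{The construction of the coloring}

For $x\in X$ let $B(x)=\{y\colon 0<\rho(x,y)\leq2\}$, so that $|B(x)|\leq4n^2$. A local family $(W_x)_{x\in X}$ of subsets of $[q]$ is {\em $i$-balanced} if
$$ |W_x|=h_i\quad\text{and}\quad\bigl||W_x\cap W_y|-\ell_i\bigr|\leq\tfrac12\eps^4\ell_i\qquad\text{for all }x\in X,\ y\in B(x). $$

The next proposition performs one stage. It splits the change in each normalized intersection into two parts, one for each of the two vertices. It also lets every vertex control one prescribed linear combination of its own parts.

\begin{proposition}\label{prop:stage}
Let $i<T$, let $(W_x)$ be $i$-balanced, and let $t_1,\dots,t_m$ be distinct members of $\{s_1,\dots,s_n\}$. Let $p(x,y)$, for $y\in B(x)$, be local real numbers with $\sum_y|p(x,y)|\leq1$ for all $x$. Then there are local sets $R_x\subseteq W_x$ of size $b$ and local real numbers $D(x,y)$ with the following properties, where $W'_x=W_x\setminus R_x$.
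\begin{enumerate}
\item[(a)] The $t_j$-edges for $1\leq j\leq m$ together have a local proper coloring in which each edge $\{x,y\}$ gets a color from $R_x\cap R_y$.
\item[(b)] For all $x$ and all $y\in B(x)$,
$$ \frac{|W'_x\cap W'_y|}{\ell_{i+1}}=\frac{|W_x\cap W_y|}{\ell_i}+\frac{D(x,y)+D(y,x)}{\ell_{i+1}}. $$
\item[(c)] For all $x$, we have $\max_y|D(x,y)|\leq2b$ and $\sum_y p(x,y)D(x,y)\leq4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h=h_i$ and $\ell=\ell_i$, and put $t_{2m+1-j}=t_j^{-1}$ for $1\leq j\leq m$. Define $w_x\colon W_x\to[-1,1]$ by
$$ w_x(c)=-\sum_{y\in B(x)}p(x,y)\one_{W_y}(c). $$
Order $W_x$ by increasing $w_x$, breaking ties by the order of $[q]$. The sets $W_x$ and these orders stay fixed throughout the proof.

The sets $R_x$ are empty at first and grow in finitely many steps to size $b$. At any moment, call a color $c$ {\em crowded at $x$} if the current sets satisfy
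$$ \sum_{y\in B(x)}|p(x,y)|\one_{R_y}(c)>\frac1b. $$
The left side has sum at most $b$ over all $c$. Hence at most $b^2$ colors are crowded at $x$.

We first color the edges. Split the edges in (a) into finitely many local classes, in each of which distinct edges are at distance greater than $2$, and treat the classes in turn. Consider an edge $\{x,y\}$ of the current class, where $y=t_j\cdot x$ and so $x=t_{2m+1-j}\cdot y$. The vertex $x$ vetoes the $\lfloor\theta_j\ell\rfloor$ highest elements of $W_x\cap W_y$ in its order. The vertex $y$ vetoes the $\lfloor\theta_{2m+1-j}\ell\rfloor$ highest elements of $W_x\cap W_y$ in its order. By \eqref{eq:sizes} and \eqref{eq:theta}, the number of elements of $W_x\cap W_y$ that are not vetoed is at least
$$ (\eps-\tfrac12\eps^4)\ell\geq\tfrac12k^{14}>2b+2b^2. $$
So one of them lies outside $R_x\cup R_y$ and is crowded at neither $x$ nor $y$. Give the least such color to the edge, and add it to $R_x$ and to $R_y$. When all classes have been treated, (a) holds and each $R_x$ has $2m$ elements.

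Next, split $X$ into finitely many clopen classes, in each of which distinct points are at distance greater than $2$, and treat these in turn. At its turn, $x$ adds to $R_x$ the $b-2m$ lowest elements of $W_x\setminus R_x$ that are not crowded at $x$. These are among the lowest $b+b^2\leq2b^2$ elements of $W_x$. This completes the construction of the sets $R_x$.

Let $\beta=b/h$, and write $I(x,y)=|W_x\cap W_y|$. The points $t_1\cdot x,\dots,t_{2m}\cdot x$ are distinct and pairwise at distance at most $2$, so the sets $V_j=W_{t_j\cdot x}$ satisfy \eqref{eq:indep}. Lemma~\ref{lem:average} therefore applies to $W_x$, $w_x$ and $R_x$. By the definition of $w_x$, its conclusion reads
\begin{equation}\label{eq:linear}
\sum_{y\in B(x)}p(x,y)\bigl(\beta I(x,y)-|R_x\cap W_y|\bigr)\leq2.
\end{equation}

For $y\in B(x)$, let $J(x,y)$ be the number of colors that entered $R_x$ strictly later than they entered $R_y$. None of the $b$ colors of $R_x$ was crowded at $x$ when it entered, so
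\begin{equation}\label{eq:cross}
\sum_{y\in B(x)}|p(x,y)|J(x,y)\leq1.
\end{equation}
The sets $R_x$ and $R_y$ grow in the same step only when an edge joining $x$ to $y$ is colored. Hence
$$ |R_x\cap R_y|=J(x,y)+J(y,x)+e(x,y), $$
where $e(x,y)=1$ if $\{x,y\}$ is one of the edges in (a), and $e(x,y)=0$ otherwise. Define
$$ D(x,y)=\beta I(x,y)-|R_x\cap W_y|+J(x,y)+\tfrac12\bigl(e(x,y)-\beta^2I(x,y)\bigr). $$
By inclusion and exclusion,
\begin{align*}
|W'_x\cap W'_y|&=I(x,y)-|R_x\cap W_y|-|R_y\cap W_x|+|R_x\cap R_y|\\
&=(1-\beta)^2I(x,y)+D(x,y)+D(y,x).
\end{align*}
Dividing by $\ell_{i+1}=(1-\beta)^2\ell$ gives (b).

Finally, $\beta^2I(x,y)\leq b^2/h\leq1$, so the last term of $D(x,y)$ has absolute value at most $\frac12$. Both $\beta I(x,y)$ and $|R_x\cap W_y|-J(x,y)$ lie in $[0,b]$, and thus $|D(x,y)|\leq2b$. By \eqref{eq:linear} and \eqref{eq:cross}, we also have $\sum_yp(x,y)D(x,y)\leq2+1+\frac12$. This proves (c).
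\end{proof}

It remains to choose the numbers $p(x,y)$ so that the family stays balanced.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is the degree. For the upper bound let $\lambda=k^{9/2}$. For $i=0,\dots,T$ we construct local sets $W^i_x$ of size $h_i$ and local real numbers $Z_i(x,y)$, for $y\in B(x)$, such that
\begin{equation}\label{eq:Z}
|W^i_x\cap W^i_y|=\ell_i\bigl(1+Z_i(x,y)+Z_i(y,x)\bigr)
\end{equation}
and such that the potential $\Phi_i(x)=\sum_{y\in B(x)}\cosh(\lambda Z_i(x,y))$ satisfies
\begin{equation}\label{eq:Phi}
\log\Phi_i(x)\leq\log(4n^2)+\sum_{j=1}^i\left(\frac{4\lambda}{\ell_j}+\frac{4\lambda^2b^2}{\ell_j^2}\right).
\end{equation}
We start with $W^0_x=[q]$ and $Z_0=0$.

We first check that \eqref{eq:Z} and \eqref{eq:Phi} make $(W^i_x)$ an $i$-balanced family. Comparison with an integral and \eqref{eq:sizes} give
$$ \sum_{j=1}^T\frac1{\ell_j}\leq q\left(\frac1{h_T^2}+\frac1{bh_T}\right)\leq\frac{2k}b,\qquad \sum_{j=1}^T\frac1{\ell_j^2}\leq\frac{2}{bk^{14}}. $$
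Since $e^{|u|}\leq2\cosh u$, it follows from \eqref{eq:Phi} that
$$ |Z_i(x,y)|\leq\frac{\log(8n^2)}{\lambda}+\frac{8k}b+\frac{8\lambda b}{k^{14}}. $$
The middle term is at most $k^{-4}/25$, and the other two are $O(k^{-9/2}\log k)$. So $|Z_i(x,y)|\leq\frac14\eps^4$ for large $n$, and the family is $i$-balanced by \eqref{eq:Z}.

Now let $i<T$, and put
$$ p(x,y)=\frac{\sinh(\lambda Z_i(x,y))}{\Phi_i(x)}. $$
These numbers are local, and $\sum_y|p(x,y)|\leq1$. Apply Proposition~\ref{prop:stage} to $(W^i_x)$ and the generators $s_{im+1},\dots,s_{(i+1)m}$. Let
$$ W^{i+1}_x=W^i_x\setminus R_x,\qquad Z_{i+1}(x,y)=Z_i(x,y)+\frac{D(x,y)}{\ell_{i+1}}. $$
Then \eqref{eq:Z} for $i+1$ follows from (b). For $|v|\leq1$ we have $e^v\leq1+v+v^2$, and hence
$$ \cosh(u+v)\leq\cosh u+v\sinh u+v^2\cosh u. $$
We use this with $u=\lambda Z_i(x,y)$ and $v=\lambda D(x,y)/\ell_{i+1}$, noting that $|v|\leq2\lambda b/k^{15}\leq1$. Summing over $y$ and using (c), we obtain
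$$ \Phi_{i+1}(x)\leq\Phi_i(x)\left(1+\frac{4\lambda}{\ell_{i+1}}+\frac{4\lambda^2b^2}{\ell_{i+1}^2}\right). $$
This gives \eqref{eq:Phi} for $i+1$ and completes the induction.

The colors placed at $x$ in passing from $i$ to $i+1$ lie in $W^i_x\setminus W^{i+1}_x$. So the $T$ colorings supplied by (a) combine into a local proper coloring of the $s_j$-edges for all $j\leq Tm$. Fewer than $m$ generators $s_j$ remain, and we give each of them three new colors. The resulting edge coloring is continuous and proper, and the number of colors is at most
$$ q+3m\leq2n+14n/k+1+300k^5=2n+O(n^{16/17}). $$
\end{proof}

\section{Continuous Proper Edge Colorings with $|S|+1$ Colors\label{sec:5}}

Here we follow the scheme of \cite{Weilacher,GWW}, in which each generator of infinite order has two private colors and one further color is shared. The task is to keep the edges of the shared color apart. We fix a free $\G$-space $X$.

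\subsection{Sinkless orientations}

The following lemma is a version of the clopen selection results of Glasner and Liu \cite[Section 4]{GL}. We include a direct proof of the form we need.

\begin{lemma}\label{lem:orient}
Let $\Lambda\leq\G$ be amenable and let $E\subseteq\Lambda$ be finite. Let $H$ be a local loopless multigraph of maximum degree at most $3$ on a clopen subset of $X\times\{1,\dots,n\}$. Suppose that $y\in E\cdot x$ whenever $(x,i)$ and $(y,j)$ are adjacent. Then $H$ has a local orientation in which every vertex of degree $3$ has an outgoing edge.
\end{lemma}

\begin{proof}
Choose a finite set $F\subseteq\Lambda$ such that $Eg\subseteq F$ for more than $\frac34|F|$ elements $g\in F$. For $z\in X$, let $P_z$ be the set of vertices $(x,i)$ of $H$ with $x\in F\cdot z$. By freeness, each vertex lies in $P_z$ for exactly $|F|$ points $z$. For more than $\frac34|F|$ of these, all its neighbors lie in $P_z$ too.

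Choose greedily a local maximal family of vertex-disjoint cycles of length at most $n|F|$, counting two parallel edges as a cycle. Orient each of these cycles cyclically. Let $U$ be the set of vertices of degree $3$ that lie on none of them, and orient every edge with exactly one endpoint in $U$ away from $U$.

By maximality, each set $U\cap P_z$ induces a forest. Locally choose a root in each of its trees, and let $z$ vote for directing the edges of that tree away from the root. An edge inside $U$ receives at most $|F|$ votes. If more than $\frac12|F|$ votes favor one direction, we orient the edge that way. All remaining edges of $H$ are oriented by any local rule.

Only vertices $v\in U$ whose three edges all lie inside $U$ need to be checked. More than $\frac34|F|$ points $z$ vote on all three edges at $v$, and each such $z$ directs at least two of them away from $v$. So some edge gets more than $\frac23\cdot\frac34|F|=\frac12|F|$ votes for leaving $v$.
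\end{proof}

\subsection{Placing the shared color}

Assume now the hypotheses of Theorem~\ref{thm:exact}, and let $s_1^{\pm1},\dots,s_n^{\pm1}$ be the elements of $S$ of infinite order. We select the edges of the shared color by repeated sinkless orientation, a device used for degree splitting by Ghaffari and Su \cite{GS}.

\begin{proposition}\label{prop:cut}
There is a local set $M$ of edges, each an $s_i$-edge for some $i$, such that
\begin{enumerate}
\item[(i)] for each $i$, the $s_i$-edges outside $M$ form paths of bounded length;
\item[(ii)] every $K$-orbit meets at most one edge of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that an $s_i$-edge and a different $s_j$-edge form a {\em conflict} of type $\{i,j\}$ if some $K$-orbit meets both of them. We allow $i=j$. As $K$ is finite, conflicts are configurations of bounded diameter. So we can split them into local classes $\mathcal C_1,\dots,\mathcal C_r$ such that, within a class, all conflicts have the same type and no edge occurs in two of them.

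Let $L=3^r$. For each $i$, take a local maximal subset of $X$ whose points on any one $\langle s_i\rangle$-orbit are at least $L$ steps apart along it. This set divides the $s_i$-edges into {\em segments} of between $L$ and $2L$ consecutive edges. Call the first $L$ edges of each segment its {\em candidates}. In round $l=1,\dots,r$ we keep exactly one third of the candidates of each segment, in such a way that no conflict in $\mathcal C_l$ has both of its edges kept.

To carry out round $l$, group the current candidates of each segment into consecutive triples. Identify a triple whose first edge is $\{x,s_i\cdot x\}$ with $(x,i)$. Let $H$ be the multigraph on the triples that has one edge for each conflict in $\mathcal C_l$ between members of two distinct triples. Its maximum degree is at most $3$. If $\mathcal C_l$ has type $\{i,j\}$, then the hypothesis of Lemma~\ref{lem:orient} holds with the amenable group $\Lambda=\langle s_i,s_j,K\rangle$, since segments have bounded length. Orient $H$ by that lemma.

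Each triple now keeps one member, chosen locally. A triple of degree $3$ keeps a member that corresponds to an outgoing edge of $H$. Any other triple keeps a member that corresponds to no edge of $H$. A conflict inside one triple does not survive, since only one member is kept. A conflict between two triples does not survive either, since the triple at the head of the corresponding edge discards its member of that conflict.

After $r$ rounds each segment has exactly one candidate left, and no two of the remaining candidates form a conflict. Let $M$ be the set of these edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $M$ from Proposition~\ref{prop:cut}. By (ii) it is a matching, and we give its edges the color $0$. For each $i$, color the paths formed by the other $s_i$-edges alternately with two new colors.

If $s\in S$ has finite even order, then the $s$-edges form a matching or a union of disjoint even cycles of fixed length. We color them with $|\{s,s^{-1}\}|$ new colors.

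Let $S_0$ be the set of elements of $S$ of odd order. Their edges form a finite simple $|S_0|$-regular graph on each $K$-orbit. By Vizing's theorem, this graph has a proper edge coloring by $0$ and $|S_0|$ new colors, where we use the same new colors for all orbits. One of these $|S_0|+1$ colors is missing at each vertex. By (ii), and since $s_i\notin K$, the orbit contains at most one endpoint of an edge of $M$. If it contains one, we permute the colors on this orbit so that $0$ is missing there.

All choices were made within sets of bounded diameter, so they can be made locally. We obtain a continuous proper edge coloring with $|S|+1$ colors. The statement about equality follows from Proposition~\ref{prop:lb}. (For the trivial group there are no edges, and we exclude it from that statement.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amenable}]
Here $K$ is trivial and all subgroups of $\G$ are amenable, so $\chi'_c(G)=|S|+1$ by Theorem~\ref{thm:exact}. For each $s\in S$ the $s$-edges form disjoint bi-infinite paths, and hence $\chi'(G)=|S|$.
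\end{proof}

For a nonamenable example, let $e_{ij}\in\mathrm{SL}_3(\Z)$ denote the elementary matrices, let $S=\{e_{12}^{\pm3},e_{23}^{\pm3},e_{31}^{\pm3}\}$, and let $\G=\langle S\rangle$. This group lies in the principal congruence subgroup of level $3$, so it is torsion-free. It contains the free group generated by $e_{12}^3$ and $[e_{23}^3,e_{31}^3]=e_{21}^9$. Any two elements of $S$ generate a nilpotent group, so Theorem~\ref{thm:exact} gives $\chi'_c(F(S,2^\G))=7$.

\end{document}
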